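# Chaos in the two-locus two-allele model: blow-up analysis for every recombination fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we show that constant viability selection at two diallelic loci can generate chaos. For every recombination fraction $0<r\le\frac12$, including unlinked loci, the classical recursion has a Smale horseshoe for an open set of viabilities. For every $r<\frac12$ it can have a strange attractor. We also obtain stable cycles for every $r\le\frac12$, and Shilnikov homoclinic orbits in continuous time. Our main tool is blowup. On an invariant symmetric subspace we find a family of Bogdanov–Takens points which, after blowing up an edge of the simplex, extends holomorphically to a Hénon map. The separatrices of a Hénon map cannot coincide, and analytic continuation carries this property to positive viabilities.

## 1 Introduction

Under constant selection at a single locus, mean fitness increases and every population converges to an equilibrium. With two loci, recombination destroys this structure. Mean fitness still increases for additive fitnesses [8], and convergence survives under weak epistasis, subject to genericity assumptions [21]. In general, however, the dynamics is not gradient-like. Akin [1, 2] discovered limit cycles in the continuous-time model with two alleles per locus. Hastings [12] and Hofbauer and Iooss [14] found stable cycles in discrete time.

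To our knowledge, cycling has remained the most complicated behavior known in this model (see the survey [5, Section 7.2]), and it has been open whether the model can be chaotic. Irregular dynamics has been observed numerically under fluctuating selection [17]. Very recently, chaos was reported for constant selection on haplotypes with three or more loci [24]. Here we settle the question for the original diploid model with two loci and two alleles.

### 1.1 Background

Let $x_1,\dots,x_4$ be the frequencies of the gametes $AB,Ab,aB,ab$, and let $\mathcal X$ be the open simplex. Put
$$\sigma=(1,-1,-1,1),\qquad D=x_1x_4-x_2x_3 .$$
The viabilities form a symmetric matrix $W=(w_{ij})$ with positive entries. We exclude position effects, so that $w_{14}=w_{23}=:w$, and write $\mathcal W$ for the nine-dimensional cone of such matrices. With $w_i=\sum_jw_{ij}x_j$ and $\bar w=\sum_ix_iw_i$, the recursion of Lewontin and Kojima [19] is
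$$F_i(x)=\frac{x_iw_i-\sigma_i\,r\,w\,D}{\bar w},\qquad 0<r\le\tfrac12. \tag{1}$$
Its continuous-time counterpart [16] is
$$\dot x_i=x_i(m_i-\bar m)-\sigma_iRD,\qquad R>0. \tag{2}$$
Here $M=(m_{ij})$ is real and symmetric with $m_{14}=m_{23}$, and $m_i,\bar m$ are defined like $w_i,\bar w$.

By a *strange attractor* we mean, as in [20], a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

### 1.2 Biological motivation and implications

Model (1) contains no mutation, drift, frequency-dependent viabilities or environmental change. Our results show that none of these is needed for aperiodic fluctuations of gamete frequencies. Physical linkage is not needed for sustained fluctuations either, since the case $r=\frac12$ is included.

### 1.3 Main results

**Theorem 1.** *Consider (1) with any fixed $r\in(0,\frac12]$.*

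1. *For a nonempty open set of $W\in\mathcal W$, the map $F$ has a hyperbolic fixed point in $\mathcal X$ with a transverse homoclinic orbit. It therefore has a Smale horseshoe, positive topological entropy and infinitely many periodic orbits.*
2. *If $r<\frac12$, there is an analytic curve $\nu\mapsto W(\nu)\in\mathcal W$ such that $F$ has a strange attractor in $\mathcal X$ for a set of $\nu$ of positive Lebesgue measure.*
3. *For a nonempty open set of $W\in\mathcal W$, the map $F$ has an attracting invariant closed curve in $\mathcal X$ without fixed points.*

*Next, consider (2) with any fixed $R>0$.*

4. *For some $M$ there is a Shilnikov homoclinic orbit in $\mathcal X$. For a nonempty open set of $M$ there is a suspended horseshoe.*

**Remark 2.** Homoclinic tangles are known to occur near *generic* Bogdanov–Takens points of maps [4, 10]. Their width is exponentially small, so no finite jet detects them. The difficulty in items 1 and 2 is to prove that they occur in the specific family (1). It is known that analytic dependence on a parameter can give generic nonvanishing of a splitting, see e.g. [9]. To use this idea we need one parameter value where the splitting is provably nonzero. We find it by blowup, outside the biological range.

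### 1.4 Overview

In Section 2 we construct the Bogdanov–Takens points and their Hénon limit. In Section 3 we blow up these points and prove items 1 and 2. Sections 4 and 5 prove items 3 and 4; they are independent of the earlier sections and use their own notation. We use invariant manifold theory [13, 18] and the Smale–Birkhoff theorem [11] freely. Section 6 concludes the paper.

## 2 Analysis on the symmetric subspace

Suppose that $w_{12}=w_{13}$, $w_{24}=w_{34}$ and $w_{22}=w_{33}$. Then $F$ commutes with the exchange of $x_2$ and $x_3$, and the plane $\Pi=\{x_2=x_3\}$ is invariant. Write
$$\rho=\frac r{1-r}\in(0,1],\qquad k=(1-r)w,\qquad \alpha=w_{12},\qquad\beta=w_{24}.$$
In the coordinates $U=x_2/x_1$, $S=x_4/x_1$, the restriction $f=F|_\Pi$ is
$$U'=\frac{U\big(\alpha+(w_{22}+k)U+\beta S\big)+\rho kS}{N},\qquad S'=\frac{S(k+2\beta U+w_{44}S)+\rho kU^2}{N},$$
where $N=w_{11}+2\alpha U+kS+\rho kU^2$. In this section all parameters except $\rho$ and the number $s$ below may be complex.

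### 2.1 Prescribing the linearization

Let $s\in(0,1)$ and $u\ne0$. We make $(u,s)$ a fixed point with $N(u,s)=1$ by setting
$$\begin{aligned}
w_{11}&=1-2\alpha u-ks-\rho ku^2,\\
(w_{22}+k)u&=1-\alpha-\beta s-\rho ks/u,\\
w_{44}s&=1-k-2\beta u-\rho ku^2/s .
\end{aligned}\tag{3}$$
With $U=u(1+\xi)$ and $S=s(1+\eta)$, the map becomes
$$\begin{aligned}
\xi'&=\big[(1+j_{11})\xi+j_{12}\eta+A_1\xi^2+\beta s\,\xi\eta\big]/N,\\
\eta'&=\big[j_{21}\xi+(1+j_{22})\eta+A_2\xi^2+2\beta u\,\xi\eta+A_3\eta^2\big]/N,\\
N&=1+2(\alpha u+\rho ku^2)\xi+ks\,\eta+\rho ku^2\xi^2 .
\end{aligned}\tag{4}$$
The matrix $J=(j_{il})=Df(0)-I$ has entries
$$\begin{aligned}
j_{11}&=1-\alpha-\beta s-2\rho ks/u-2\alpha u-2\rho ku^2, & j_{12}&=\beta s+\rho ks/u-ks,\\
j_{21}&=2(\beta-\alpha)u+2\rho ku^2(1/s-1), & j_{22}&=1-k-2\beta u-2\rho ku^2/s-ks,
\end{aligned}$$
and the remaining coefficients are
$$A_1=j_{11}+\frac{\rho ks}u+2\alpha u+\rho ku^2,\quad A_2=\rho ku^2\Big(\frac1s-1\Big),\quad A_3=j_{22}+\frac{\rho ku^2}s+ks .$$
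Subtracting the equations for $x_2/x_1$ and $x_3/x_1$ gives the multiplier transverse to $\Pi$:
$$\lambda_\perp=\alpha+2w_{22}u+\beta s .$$

We now introduce parameters $e,t,d$ and an unknown $\theta\neq0$, and require
$$J=\begin{pmatrix}e\theta+t&\theta/u\\-cu/\theta&-e\theta\end{pmatrix},\qquad c=e\theta(e\theta+t)+d. \tag{5}$$
Thus $\operatorname{tr}J=t$ and $\det J=d$. The off-diagonal equations in (5) give
$$\beta=\frac{\theta}{us}+k\Big(1-\frac\rho u\Big),\qquad\alpha=\beta+\frac c{2\theta}+\rho ku\Big(\frac1s-1\Big). \tag{6}$$
Insert (6) into the equations for $j_{22}$ and $j_{11}-j_{22}$. With $E=1+s+2u-2\rho+2\rho u^2/s$, these become
$$\begin{aligned}
Ek+(2/s-e)\theta&=1,\\
(1+s)\theta+us\Big[2e\theta+t+(1+2u)\frac c{2\theta}\Big]&=\rho(1-s)(s-u^2)\,k .
\end{aligned}\tag{7}$$
For $t=d=0$ this system is linear in $(k,\theta)$. Its solution is
$$k=\frac G\Gamma,\qquad\theta=\frac{\rho(1-s)(s-u^2)}\Gamma, \tag{8}$$
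where
$$G=1+s+us\big(2e+\tfrac12(1+2u)e^2\big),\qquad\Gamma=EG+(2/s-e)\rho(1-s)(s-u^2).$$
Write $p=(u,e)$. Wherever $\Gamma\theta\ne0$, the implicit function theorem extends (8) to a solution of (7) that is holomorphic in $(p,t,d)$ for small $t,d$. This remains true at $u=0$. For $u\neq0$, equations (3) and (6) then determine all the viabilities.

### 2.2 Blowup of the edge $x_2=x_3=0$

The viabilities are singular at $u=0$. We resolve this by the blowup
$$\xi=uX,\qquad\eta=u^2Y .$$
It transforms (4) into
$$\begin{aligned}
X'&=\big[(1+e\theta+t)X+\theta Y+uA_1X^2+u^2\beta s\,XY\big]/N,\\
Y'&=\big[-(c/\theta)X+(1-e\theta)Y+A_2X^2+2\beta u^2XY+u^2A_3Y^2\big]/N,\\
N&=1+2u(\alpha u+\rho ku^2)X+ksu^2Y+\rho ku^4X^2 .
\end{aligned}\tag{9}$$
By (6), the products $u\alpha$, $u\beta$ and $uA_1$ are holomorphic across $u=0$. Hence so is the family (9).

Replace $Y$ by $Z=(e\theta+t)X+\theta Y$. The linear part of $f$ is then
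$$(X,Z)\mapsto(X+Z,\ Z-dX+tZ).$$
In these coordinates, and for $t=d=0$, let $a(p)$ be the coefficient of $X^2$ in $Z'$, and let $b(p)=\partial_X\det Df(0)$. Both are rational functions of $p$. Define
$$\mathcal P=\{p\in\mathbb C^2:\ \Gamma\ne0,\ \theta\ne0,\ a\ne0\}.$$

**Lemma 3.** *For each $s\in(0,1)$, the set $\mathcal P$ is open and connected. It contains a point $p_H$ such that (9) is a polynomial automorphism of $\mathbb C^2$ for $p=p_H$ and all small $t,d$.*

*Proof.* Put $K=(1+s)^2-4\rho s\ge(1-s)^2>0$. At $u=0$, system (7) does not involve $t$ or $d$, and
$$\Gamma=K-e\rho s(1-s),\qquad\theta=\rho s(1-s)/\Gamma .$$
Choose $p_H=\big(0,\,K/(2\rho s(1-s))\big)$. Then $\Gamma=K/2$, $e\theta=1$ and $k\ne0$. The map (9) reduces to
$$X'=(2+t)X+\theta Y+\rho ks\,X^2,\qquad Y'=-\frac{1+t+d}\theta\,X .$$
This is a Hénon map, hence an automorphism. Moreover $a(p_H)=\rho ks\neq0$. So $p_H\in\mathcal P$, and $\mathcal P$ is the complement of a proper algebraic subset of $\mathbb C^2$. It is therefore connected. ∎

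### 2.3 Positive viabilities

**Lemma 4.** *There are $s\in(0,1)$ and a nonempty open set $\mathcal A\subset\mathcal P\cap\mathbb R^2$ such that, for $p\in\mathcal A$ and $t=d=0$:*

- *$u>0$ and all viabilities are positive;*
- *$a(p)b(p)<0$;*
- *$0<\lambda_\perp<1$ if $r<\frac12$, and $\lambda_\perp>1$ if $r=\frac12$.*

*Proof.* If $r<\frac12$, fix $u\in(\rho,1)$ with $2u^3\ne1$. If $r=\frac12$, fix $u=2$. Take $e\ne0$ small and let $s\to1^-$. By (8), $\theta\to0$ through nonzero values with the sign of $1-u^2$. In the limit,
$$k=\frac1{2(1-\rho+u+\rho u^2)},\qquad\alpha=\beta=k\Big(1-\frac\rho u\Big),\qquad w_{11}=w_{44}=k(1+\rho u^2),$$
$$w_{22}=k\big[1-\rho+\rho(1-1/u)^2+2\rho u\big],\qquad\lambda_\perp=1+2\rho k(u^2-1).$$
All these numbers are positive, and $\lambda_\perp$ lies on the required side of $1$.

In the same limit $J=0$, and the quadratic part of (4) is
$$q(\xi,\eta)=\rho k\Big((u^{-1}-u^2)\xi^2-u^{-1}\xi\eta,\ \ u^2(\eta^2-2\xi\eta)\Big).$$
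The point $(X,Z)=(1,0)$ is $(\xi,\eta)=u\,n$ with $n=(1,-eu)$. Also $Z=\theta(e\xi/u+\eta/u^2)$. Therefore
$$\frac a\theta\to eu\,q_1(n)+q_2(n)=\rho k\,e(1+eu)(1+u^3),$$
$$b\to(\operatorname{div}q)(un)=-\rho k(2u^3-1)(2+eu).$$
We choose the sign of $e$ so that $ab<0$, and then fix $s$ close to $1$. All the stated conditions are open in $p$. ∎

## 3 Blowup analysis of the Bogdanov–Takens points

Fix $s$ as in Lemma 4. Choose a connected open set $\mathcal P_0$, relatively compact in $\mathcal P$, that contains $p_H$ and meets $\mathcal A$. Let $\mathcal A_0$ be a nonempty open subset of $\mathcal A\cap\mathcal P_0$ that is relatively compact in $\mathcal A$. For $p\in\mathcal A_0$, the conclusions of Lemma 4 on the viabilities and on $\lambda_\perp$ persist for all small real $t,d$.

### 3.1 Analysis in the scaling chart

We use the scaling chart of a blowup of the fixed point and the parameters (cf. [7]):
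$$-aX=\epsilon^2x,\qquad-aZ=\epsilon^3y,\qquad t=\epsilon\nu,\qquad d=-\epsilon^2,\qquad\epsilon>0. \tag{10}$$
In this chart,
$$f=\mathrm{id}+\epsilon V_\nu+\mathcal O(\epsilon^2),\qquad V_\nu(x,y)=(y,\ x-x^2+\nu y). \tag{11}$$
The remainder is uniform for $p\in\mathcal P_0$ and bounded complex $(x,y,\nu)$.

The function $H=\frac12y^2-\frac12x^2+\frac13x^3$ satisfies $\dot H=\nu y^2$ along $V_\nu$. Thus $V_0$ has a saddle at the origin with a homoclinic loop $\gamma\subset\{H=0,\ x\ge0\}$.

Let $\Phi=f^{\lfloor1/\epsilon\rfloor}$. By (11) and the convergence of Euler's method, $\Phi$ tends to the time-one map of $V_\nu$ as $\epsilon\to0$. The convergence is uniform on a complex neighborhood of $\gamma$, for $|\nu|$ small and $p\in\mathcal P_0$. By Cauchy's estimates, derivatives converge too.

Use the eigencoordinates $\zeta=\frac12(x+y)$, $\chi=\frac12(x-y)$ of $V_0$. In a small fixed bidisc $B$, the local unstable and stable manifolds of $\Phi$ are graphs
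$$\chi=h^u(\zeta),\qquad\zeta=h^s(\chi).$$
They are also the invariant manifolds of the saddle of $f$. They depend holomorphically on $(p,\nu)$ and converge to those of $V_\nu$.

Fix a compact interval $I$ of small positive values of $\zeta$. Fix an integer $n$ such that the time-$n$ map of $V_0$ carries the corresponding unstable arc along $\gamma$ into the local stable manifold in $B$. For $\zeta$ in a thin connected complex neighborhood $\mathcal U$ of $I$, define
$$P(\zeta)=\Phi^n(\zeta,h^u(\zeta)),\qquad\Delta_\epsilon(\zeta,p,\nu)=P_\zeta-h^s(P_\chi),$$
where $P_\zeta,P_\chi$ are the two coordinates of $P(\zeta)$. Zeros of $\Delta_\epsilon$ correspond to homoclinic points.

**Lemma 5.** *After shrinking $\mathcal U$, there is $\nu_0>0$ such that the following holds for all small $\epsilon$. For $|\nu|<\nu_0$, the equation $\Delta_\epsilon=0$ has a unique solution $\nu=\nu_\epsilon(\zeta,p)$. This function is holomorphic on $\mathcal U\times\mathcal P_0$ and real for real arguments. For real arguments, $\partial_\nu\Delta_\epsilon<0$.*

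*Proof.* As $\epsilon\to0$, $\Delta_\epsilon$ converges uniformly to the corresponding function $\Delta_0(\zeta,\nu)$ for $V_\nu$. We have $\Delta_0(\zeta,0)=0$. Since $\dot H=\nu y^2$, the values of $H$ on the unstable and stable separatrices differ by $\nu\int_\gamma y^2+\mathcal O(\nu^2)$, where the integral is with respect to time. Hence, for $\zeta\in I$,
$$\partial_\nu\Delta_0(\zeta,0)=\frac{\int_\gamma y^2}{\partial_\zeta H(P)}<0 .$$
Here we used that $H=-2\zeta\chi$ to leading order and $P_\chi>0$. Rouché's theorem and the implicit function theorem give the result. Reality follows from uniqueness. ∎

Note that $\Delta_\epsilon>0$ corresponds to the inner side of the loop.

### 3.2 Splitting of the separatrices

The next lemma is a version of Ushiki's theorem [23]. We include a proof because we need it for complex parameters.

**Lemma 6.** *The stable and unstable curves of a saddle fixed point of a holomorphic automorphism $f$ of $\mathbb C^2$ have no open piece in common.*

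*Proof.* The two curves are images of injective holomorphic immersions of $\mathbb C$. These conjugate $f$ to $z\mapsto\lambda_sz$ and $z\mapsto\lambda_uz$, where $|\lambda_s|<1<|\lambda_u|$.

Suppose that the curves share an open piece. Then both immersions lift to open embeddings of $\mathbb C$ into the same connected component $\Sigma$ of the space of germs of smooth complex curves in $\mathbb C^2$. This component is a Riemann surface, Hausdorff by the identity theorem.

The surface $\Sigma$ is not compact, since it maps nonconstantly to $\mathbb C^2$. It is not covered by the disc, by Liouville's theorem. Its universal cover is therefore $\mathbb C$. An injective entire function is onto, so both embeddings are onto $\Sigma$. The two linear maps are then conjugate by an automorphism of $\mathbb C$. This gives $\lambda_s=\lambda_u$, a contradiction. ∎

**Proposition 7.** *For each small $\epsilon>0$ there is $p\in\mathcal A_0$ such that $\nu_\epsilon(\cdot,p)$ is not constant on $I$.*

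*Proof.* Suppose not. Then $\partial_\zeta\nu_\epsilon$ vanishes on $I\times\mathcal A_0$, which has nonempty interior in $\mathbb R^3$. Since $\mathcal U\times\mathcal P_0$ is connected, this holomorphic function vanishes identically.

In particular, $\nu_\epsilon(\cdot,p_H)$ is a constant. For that value of $\nu$, the open piece $P(\mathcal U)$ of the unstable curve lies in the stable curve. This contradicts Lemmas 3 and 6. ∎

### 3.3 Completing the analysis

Fix a small $\epsilon>0$ and $p$ as in Proposition 7. Write $\nu(\zeta)=\nu_\epsilon(\zeta,p)$. All objects are now real, and the viabilities are positive.

*Proof of Theorem 1, item 1.* Choose $\zeta\in I$ with $\nu'(\zeta)\ne0$ and set $\nu=\nu(\zeta)$. Then
$$\Delta_\epsilon=0,\qquad\partial_\zeta\Delta_\epsilon=-\nu'(\zeta)\,\partial_\nu\Delta_\epsilon\ne0 .$$
So $P(\zeta)$ is a transverse homoclinic point of $f$. Its orbit stays $\mathcal O(\epsilon^2)$-close to the fixed point, where $F$ is a local diffeomorphism.

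Along $\Pi$, the derivative $DF$ is block diagonal by symmetry. Its transverse entry is close to $\lambda_\perp\ne1$ along the whole orbit. Hence the fixed point is hyperbolic for $F$. The direction transverse to $\Pi$ is tangent to its stable manifold if $\lambda_\perp<1$, and to its unstable manifold if $\lambda_\perp>1$.

The homoclinic point is therefore transverse in $\mathcal X$. It persists under all small perturbations of $W\in\mathcal W$, symmetric or not. The Smale–Birkhoff theorem gives the horseshoe. ∎

For item 2 we use the following combination of the theorems of Takens [22] and Mora and Viana [20]. See also the account of Takens' theorem in [6].

> **Theorem (Takens; Mora–Viana).** Let $f_\nu$, $\nu\in[\nu_1,\nu_2]$, be a real analytic family of planar diffeomorphisms with a saddle fixed point. Suppose that its multipliers satisfy $0<\lambda_s<1<\lambda_u$ and $\lambda_s\lambda_u<1$, and that $\log\lambda_u/\log\lambda_s$ is not constant. Suppose there is an *inevitable tangency*: continuously varying compact arcs of the stable and unstable manifolds are disjoint for $\nu_1$, have two crossing intersections for $\nu_2$, and never meet at an endpoint. Then the family unfolds a generic homoclinic tangency, and $f_\nu$ has a strange attractor for a set of $\nu$ of positive measure.

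These results are semi-local. They involve only a neighborhood of the saddle and of the homoclinic orbits, and the attractors lie in that neighborhood.

*Proof of Theorem 1, item 2.* We verify the hypotheses in turn.

*The tangency.* At the parameter $\nu(\zeta)$, the whole orbit of $P(\zeta)$ is homoclinic. One step of $f$ increases the coordinate $\zeta$ on the local unstable manifold by an amount of order $\epsilon$. Thus every value of $\nu(\cdot)$ on $I$ is attained in the middle third of $I$.

In particular, the minimum $\nu_*$ is attained at a point $\zeta_*$ there. It is a strict local minimum, because $\nu(\cdot)$ is analytic and nonconstant. By Lemma 5, a short arc of $P(I)$ around $P(\zeta_*)$ misses the local stable manifold for $\nu$ slightly below $\nu_*$. For $\nu$ slightly above $\nu_*$ it crosses twice, while its endpoints stay off. This is an inevitable tangency.

*Dissipation.* Set $\nu=\nu_*$. Let $\Omega$ be the closed disc bounded by the unstable arc from $0$ to $P(\zeta_*)$ and the stable arc from $P(\zeta_*)$ to $0$. These arcs are $C^1$-close to the corresponding arcs of $\gamma$, so they form a Jordan curve, and $\Omega\subset\{|y|\le2x\}$.

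The map $f$ sends the stable arc into itself. It extends the unstable arc by a short piece of $P(I)$. This piece lies in $\Omega$, because $\Delta_\epsilon\ge0$ on $I$. Hence $f(\partial\Omega)\subset\Omega$, and since $f$ is injective near $\Omega$, we get $f(\Omega)\subset\Omega$.

On the other hand, (10) and $|y|\le2x$ give
$$\det Df=\det Df(0)+\epsilon^2x\big(-b/a+\mathcal O(\epsilon)\big)\quad\text{on }\Omega .$$
Here $-b/a>0$ by Lemma 4. If $\det Df(0)\ge1$, then $f(\Omega)$ would have larger area than $\Omega$. Therefore $\lambda_s\lambda_u<1$ at $\nu_*$, and also nearby.

*The multipliers.* We have
$$\lambda_s\lambda_u=1+t+d=1+\epsilon\nu-\epsilon^2 .$$
So the analytic function $\log\lambda_u/\log\lambda_s$ equals $-1$ exactly at $\nu=\epsilon$. It is therefore not constant on any interval.

The theorem now gives strange attractors of $f$ in $\Pi$, within an $\mathcal O(\epsilon^2)$-neighborhood of the fixed point. For $r<\frac12$ we have $0<\lambda_\perp<1$, so $\Pi$ is an attracting center manifold of the Bogdanov–Takens point. By the reduction principle [18], $F$ is locally conjugate to the product of $f$ and a linear contraction, for all nearby parameters. The basins thus have nonempty interior in $\mathcal X$. ∎

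## 4 Analysis of stable cycles

For $r=\frac12$ the horseshoe above repels transversally. We now leave the symmetric subspace and find attracting cycles for all $r\le\frac12$.

Let $X$ be the vector field (2) with $R=1$, and normalize $M$ by $m_{14}=m_{23}=0$. Put $w_{ij}=m_{ij}+1/r$. Then $rw=1$ and
$$F=\mathrm{id}+X/\bar w .$$
The viabilities are positive for every $r\le\frac12$ provided that all $m_{ij}>-2$.

Following Akin [1], we regard $X$ as the dual, in the metric $g=\sum dx_i^2/x_i$, of the one-form
$$\omega=d\varphi-D\,dL,\qquad\varphi=\tfrac12\bar m,\qquad L=\log\frac{x_1x_4}{x_2x_3}.$$

### 4.1 A doubly degenerate equilibrium

Use the coordinates
$$x=\tfrac14(1+z+u,\ 1-z+v,\ 1-z-v,\ 1+z-u).$$
Then $D=\frac1{16}(4z-u^2+v^2)$ and $L=\log\dfrac{(1+z)^2-u^2}{(1-z)^2-v^2}$.

The function $\varphi$ is a quadratic polynomial. Let $\ell=\nabla\varphi(0)$ and let $Q$ be its Hessian. The vertices of the simplex are $e_{1,4}=(\pm2,0,1)$ and $e_{2,3}=(0,\pm2,-1)$, and
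$$m_{ij}=2\varphi(0)+\ell\cdot(e_i+e_j)+e_i^TQe_j. \tag{12}$$
So $m_{14}=m_{23}$ is equivalent to $C:=\ell_z-Q_{uu}+Q_{vv}=0$.

For any point $\xi_*$ and any symmetric form $\mathsf S$, there is a unique $\varphi$, up to a constant, such that $\omega(\xi_*)=0$ and the symmetric part of $\nabla\omega(\xi_*)$ is $\mathsf S$. For $\xi_*=(0,0,z_*)$, the antisymmetric part vanishes, and
$$Q=\mathsf S+\operatorname{diag}\Big(\frac{-z_*}{2(1+z_*)^2},\ \frac{z_*}{2(1-z_*)^2},\ \frac{1+z_*^2}{(1-z_*^2)^2}\Big),\qquad\ell=\frac{(0,0,z_*)}{1-z_*^2}-Q\xi_* .$$
It follows that
$$C=\frac{z_*}{1-z_*^2}-z_*\mathsf S_{zz}-\mathsf S_{uu}+\mathsf S_{vv}.$$

Take $\mathsf S=-\delta\,n\otimes n$ with $n=du+2\,dv+6\,dz$ and $\delta>0$ small. Then $C=0$ has a solution $z_*=3\delta+\mathcal O(\delta^2)$. We fix the constant in $\varphi$ by $m_{14}=0$. From (12), the diagonal entries of $M$ are $\mathcal O(\delta)$. The entries $m_{12},m_{13},m_{24},m_{34}$ have the form
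$$-2+\delta\,(62\pm8\pm12\pm24)+\mathcal O(\delta^2).$$
Hence all $m_{ij}>-2$.

The map $DF(\xi_*)$ is the identity on the plane $K=\ker n$. Its third eigenvalue lies in $(0,1)$. Give $K$ the metric $g(\xi_*)$ and an orientation. Let $q$ be the quadratic vector field on $K$ dual to the quadratic part of $\omega|_K$ at $\xi_*$. Its divergence and curl are linear functions on $K$.

**Lemma 8.** *For small $\delta>0$, $\langle\nabla\operatorname{div}q,\nabla\operatorname{curl}q\rangle\ne0$.*

*Proof.* At $\delta=0$ the metric is $\frac12du^2+\frac12dv^2+dz^2$. The quadratic part of $\omega$ is then $d\Psi$, with the harmonic cubic $\Psi=\frac14z(u^2-v^2)$. The vector dual to $n$ is $n^\sharp=(2,4,6)$, of squared length $46$. Therefore
$$\operatorname{div}q=-\tfrac1{46}\operatorname{Hess}\Psi(n^\sharp,n^\sharp)+\mathcal O(\delta)=\tfrac1{46}(-12u+24v+6z)+\mathcal O(\delta).$$
Next,
$$d\omega=-dD\wedge dL=-\frac z{1-z^2}\,dz\wedge\Big(\frac{u\,du}{1+z}+\frac{v\,dv}{1-z}\Big)+\mathcal O(u^2+v^2).$$
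On $K$ we have $dz\wedge(u\,du+v\,dv)=\frac16(2u-v)\,du\wedge dv$. So $\operatorname{curl}q$ is a nonzero multiple of $2u-v+\mathcal O(\delta)$.

At $\delta=0$ the covector $2\,du-dv$ is orthogonal to $n$. The inner product on $K$ may therefore be computed in the ambient space, where
$$\langle2\,du-dv,\ -12\,du+24\,dv+6\,dz\rangle=-96\ne0 .\qquad∎$$

### 4.2 Blowup on the center manifold

*Proof of Theorem 1, item 3.* Fix $\delta$ as above, a vector $h\in K$ and a number $\mu$. Move the equilibrium to $\xi_*+\epsilon h$ and take
$$\mathsf S=-\delta(\epsilon)\,n\otimes n+\epsilon\mu\,g(\xi_*).$$
We determine $\delta(\epsilon)=\delta+\mathcal O(\epsilon)$ from $C=0$. This is possible because $C$ is affine in $\delta$, with coefficient $36z_*-3\ne0$ at $\epsilon=0$.

The antisymmetric part of $\nabla\omega$ is determined by $d\omega$, which does not depend on $\varphi$. On $K$ it generates a rotation with angular speed $\epsilon\varpi+\mathcal O(\epsilon^2)$, where $\varpi=\frac12(\operatorname{curl}q)(h)$.

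Reduce $F$ to a center manifold, including $\epsilon$ as a variable. Use a coordinate $\eta\in K$ centered at the equilibrium, and blow up by $\eta=\epsilon\eta_2$. Along the center manifold $\omega$ is of second order in $(\eta,\epsilon)$. Its terms proportional to $n$ drop out under orthogonal projection onto $K$. Hence
$$\eta_2'=\eta_2+\frac\epsilon{\bar w(\xi_*)}\big[(\mu+\varpi\mathsf J)\eta_2+q(\eta_2)\big]+\mathcal O(\epsilon^2) \tag{13}$$
in $C^1$ on compact sets, where $\mathsf J$ is rotation by $\pi/2$.

For $\varpi\neq0$, the vector field in brackets has a Hopf bifurcation at $\mu=0$. For a quadratic field, formula (3.4.11) of [11] gives the Lyapunov coefficient
$$-\frac{\langle\nabla\operatorname{div}q,\nabla\operatorname{curl}q\rangle}{16\,\varpi}.$$
By Lemma 8 we can choose $h$ so that it is negative. For a small fixed $\mu>0$, the field then has an attracting hyperbolic limit cycle.

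The $\lfloor1/\epsilon\rfloor$-th iterate of (13) converges in $C^1$ to a time map of this field. For small $\epsilon>0$, it therefore has a normally hyperbolic attracting closed curve near the cycle [13]. The curve is the maximal invariant set in a fixed neighborhood. The map (13) commutes with its iterate and is close to the identity, so it preserves the curve. It has no fixed point there, since the field does not vanish on the cycle.

Finally, the center manifold attracts at a rate independent of $\epsilon$. The curve is thus a normally hyperbolic attractor of $F$, and it persists on an open set of $W\in\mathcal W$. ∎

## 5 Analysis of the continuous-time model

Planar flows cannot be chaotic, so here we need all three dimensions. We use the following theorem of Ibáñez and Rodríguez [15], see also [3, Theorem A].

> **Theorem (Ibáñez–Rodríguez).** Every generic unfolding of a nilpotent singularity of codimension three in $\mathbb R^3$ has Shilnikov homoclinic orbits arbitrarily close to the singularity.

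The hypotheses are as follows, for a smooth family $X$ with Jacobian $J$.

- (H1) At the singularity, $J$ is a single nilpotent Jordan block.
- (H2) $l\cdot D^2X(n,n)\ne0$, where $l$ and $n$ are left and right null vectors of $J$.
- (H3) The map sending the point and the parameters to $X$ and the three coefficients of the characteristic polynomial of $J$ is a submersion.

Under these conditions, a three-parameter subfamily has the generic normal form $\dddot x=\lambda_1+\lambda_2\dot x+\lambda_3\ddot x+x^2+\cdots$.

*Proof of Theorem 1, item 4.* Rescaling time and $M$, we may take $R=1$. Put $(u,v,s)=(x_2,x_3,x_4)/x_1$ and $\mu_i=m_{i1}+m_{i2}u+m_{i3}v+m_{i4}s$. After division by $x_1>0$, system (2) reads
$$\begin{aligned}
\dot u&=u(\mu_2-\mu_1)+(s-uv)(1+u),\\
\dot v&=v(\mu_3-\mu_1)+(s-uv)(1+v),\\
\dot s&=s(\mu_4-\mu_1)-(s-uv)(1-s).
\end{aligned}$$
We blow up the vertex $x_1=1$ by setting $(u,v,s)=\delta(U,V,S)$ and
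$$m_{11}=0,\qquad m_{12}=a_2,\qquad m_{13}=a_3,\qquad m_{14}=m_{23}=a_4+1,$$
$$(m_{22},m_{33},m_{24},m_{34},m_{44})=\delta^{-1}(A_2,A_3,B_2,B_3,C).$$
The resulting family is polynomial in $\delta$. For $\delta=0$ it is
$$\begin{aligned}
\dot U&=U(a_2+A_2U+B_2S)+S,\\
\dot V&=V(a_3+A_3V+B_3S)+S,\\
\dot S&=S(a_4+B_2U+B_3V+CS).
\end{aligned}$$
The parameters $a_2,a_3,a_4$ control the value of the field at $(1,1,1)$ independently. Choose them so that this point is an equilibrium. Then
$$J=\begin{pmatrix}A_2-1&0&B_2+1\\0&A_3-1&B_3+1\\B_2&B_3&C\end{pmatrix}.$$
Take $A_2=A_3=1$, $C=0$, $B_2=-\frac25$ and $B_3=\frac15$. Since $B_2(B_2+1)+B_3(B_3+1)=0$, the matrix $J$ is nilpotent of rank two. This is (H1).

The null vectors are $n=(1,2,0)^T$ and $l=(2,-1,0)$. Thus $l\cdot D^2X(n,n)=2(2-4)\ne0$, which is (H2).

Let $e_2$ be the sum of the principal $2\times2$ minors of $J$. The Jacobian of $(\operatorname{tr}J,e_2,\det J)$ with respect to $(C,B_2,A_2)$ is triangular, with diagonal $(1,-\frac15,-\frac6{25})$. This gives (H3), already with the point $(1,1,1)$ held fixed.

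By the implicit function theorem, for every small $\delta>0$ we can adjust the parameters so that $(1,1,1)$ remains an equilibrium with a triple zero eigenvalue. The rank condition, (H2) and (H3) are open, so they persist. The theorem then gives a Shilnikov homoclinic orbit in $\mathcal X$. By Shilnikov's theorem [11], there are suspended horseshoes near it, and each of these persists under small changes of $M$. ∎

## 6 Conclusions

We have shown that the two-locus two-allele model with constant fitnesses is capable of chaos, both in discrete and in continuous time. In discrete time, horseshoes and stable cycles occur for every recombination fraction, and strange attractors occur for every $r<\frac12$. The argument of Section 3 needs no estimate of the exponentially small splitting. It only needs a connected holomorphic family of nondegenerate Bogdanov–Takens points that contains an automorphism of $\mathbb C^2$.

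Two questions remain. First, our horseshoes for $r=\frac12$ repel in the direction transverse to $\Pi$, and we have not proved that unlinked loci can have a strange *attractor*. Second, our constructions are local, and the chaotic sets they produce are small. It would be interesting to know how large chaotic fluctuations of gamete frequencies can be.
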